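\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}
\title{Rank One Symmetric Spaces, Lengths and Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kim's theorem: if two nonelementary irreducible
representations of an arbitrary group into $\Iso(H^n_K)$ and $\Iso(H^m_F)$,
where $K,F\in\{\R,\C,\mathbb H,\mathbb O\}$, have the same marked length
spectrum, then $K=F$, $n=m$ and the representations are conjugate. The graph
of the conjugating isometry is found as the minimum set of a convex function
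on $H^n_K\times H^m_F$. The four families are treated together, the dimensions
need not be assumed equal, and no theory of algebraic groups is used.
\end{abstract}

\section{Introduction}

Let $X=H^m_F$ be a real, complex, quaternionic or Cayley hyperbolic space of
real dimension at least two, and let $\Iso(X)$ be its full isometry group. As
in \cite{K1}, the metric is scaled so that real planes have curvature $-1$ and,
for $F\ne\R$, the $F$-lines have curvature $-4$. The translation length of an
isometry $g$ is
\[
 l(g)=\inf_{y\in X}d(y,gy)=\lim_{j\to\infty}d(x,g^jx)/j\qquad(x\in X).
\]
If $l(g)>0$ then $g$ is \emph{hyperbolic}. It translates a geodesic, its axis,
by $l(g)$, and for every $x$ the points $g^jx$ tend to the forward endpoint of
the axis.

If $y_j$ and $z_j$ tend to distinct points of $\partial X$, then the segments
$[y_j,z_j]$ converge to the geodesic joining those points. In particular, two
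unit speed rays with distinct endpoints are at distance at least
$2t-\mathrm{const}$ at time $t$. See \cite{BH} for this background.

Let $\fg$ be the Lie algebra of $\Iso(X)$, with the adjoint action. Each
$x\in X$ gives a Cartan decomposition $\fg=\mathfrak k_x\oplus\fp_x$. We
identify $\fp_x$ with $T_xX$ and write $|Z|$ for the Riemannian length of
$Z\in\fp_x$. The geodesics through $x$ are the curves $e^{tZ}x$, $Z\in\fp_x$.
Changing the sign of the Killing form on $\mathfrak k_x$ gives an inner product
$\langle\,,\rangle_x$ on $\fg$, depending smoothly on $x$, such that
\begin{equation}\label{basic}
 \langle gu,gv\rangle_{gx}=\langle u,v\rangle_x,\qquad
 \langle Zu,v\rangle_x=\langle u,Zv\rangle_x
 \qquad(g\in\Iso(X),\ Z\in\fp_x).
\end{equation}
These identities pass to tensor and exterior powers. If $|Z|=1$, the positive
eigenvalues of $\ad Z$ are $1$, with multiplicity $(m-1)\dim_\R F$, and $2$,
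with multiplicity $\dim_\R F-1$. See \cite{He}.

Let $G$ be any group. The \emph{marked length spectrum} of
$\rho:G\to\Iso(X)$ is the function $l\circ\rho$. We call $\rho$
\emph{nonelementary} if it has no finite orbit in $X\cup\partial X$. Its image
then contains a hyperbolic isometry \cite[\S8.2]{Gr}. A \emph{totally geodesic
subspace} is a nonempty, complete, connected, totally geodesic submanifold, and
$\rho$ is \emph{irreducible} if it preserves no such subspace other than $X$.
These two terms are not defined in \cite{K1}. The example at the end shows that
the theorem fails under their obvious weaker readings.

Kim \cite{K1} proves his theorem by computing with cross ratios in coordinates
on the boundary. Duchesne and Simon \cite{DS} treat real hyperbolic spaces of
any dimension, finite or infinite. The shortest earlier argument I know for all
four families goes back to Dal'Bo and Kim \cite{DK}; see also
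\cite[\S11]{BCLS}. To obtain the theorem that way one takes four steps.
Irreducibility gives Zariski density, through the Karpelevich--Mostow theorem
\cite{Mo}. The pair of representations is not Zariski dense in the product, by
Benoist's limit cone theorem \cite{Be}. (For convex projective structures,
Cooper and Delp \cite{CD} do this step with resultants.) Simplicity of the
factors then gives an isomorphism of Lie groups. Finally the isomorphism is
realized by an isometry. The papers \cite{K2,DK} also cover proportional
spectra, and \cite{DK} covers higher rank; we do not consider these extensions.

Our proof takes none of those four steps, and uses only linear algebra and the
facts listed above. Equality of lengths gives a linear relation between two
finite dimensional representations. The subspace spanned by one orbit defines a
convex function on the product of the two spaces, and the relation forces its
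minimum set to be the graph of an isometry.

Three ingredients are borrowed. The representation in Section 2 is a power of
the standard Pl\"ucker representation. Lemma \ref{coefficient} is a linear form
of the recovery of cross ratios from lengths \cite{Ot,K1}, and such formulas
are used in \cite{Be,BCLS}. The function in Section 3 is that of Kempf and Ness
\cite{KN,RS}, whose minima Donaldson \cite{Do} also uses in place of structure
theory. What I have not found elsewhere is the construction of the conjugating
isometry as such a minimum set.

\section{Linear model of a rank one symmetric space}

We first make distances into norms of matrices. Let $Z\in\fp_x$ be a unit
vector. Let $k$ be the number of positive eigenvalues of $\ad Z$ and $h$ their
sum, both counted with multiplicity. These are positive integers depending only
on $X$. The eigenvalues of $Z$ on $\Lambda^k\fg$ are the sums of $k$
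eigenvalues of $\ad Z$, so the largest is $h$ and it is simple. Let $u$ be a
unit eigenvector for it. For an integer $N\ge1$ put
\[
 V=(\Lambda^k\fg)^{\otimes 2N},\qquad c=2Nh,\qquad v_Z=u^{\otimes 2N}.
\]
We call $V$ the \emph{model of exponent $c$}. Any two spaces $X_1,X_2$ have
models of the same exponent, namely $c=2h_1h_2$.

The largest eigenvalue of $Z$ on $V$ is $c$. It is simple, with unit
eigenvector $v_Z$. Therefore
\begin{equation}\label{projection}
 P_Z=\lim_{t\to+\infty}e^{-ct}e^{tZ}
\end{equation}
is the rank one operator $\langle v_Z,\cdot\rangle_x\,v_Z$. Since the tensor
power is even, $\langle v_Z,gv_Z\rangle_x\ge0$ for every isometry $g$. For the
same reason an isometry fixing $x$ and $Z$, which must send $u$ to $\pm u$,
fixes $v_Z$.

Every isometry can be written $g=e^{tZ}M$, where $Z\in\fp_x$ is a unit vector,
$t=d(x,gx)$ and $Mx=x$. By \eqref{basic}, $M$ is orthogonal for
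$\langle\,,\rangle_x$. So the operator norm and the spectral radius of $g$ on
$V$ are
\begin{equation}\label{norm}
 \|g\|_x=e^{c\,d(x,gx)},\qquad
 r(g)=\lim_{j\to\infty}\|g^j\|_x^{1/j}=e^{c\,l(g)}.
\end{equation}
Write $Z^\pm\in\partial X$ for the limits of $e^{tZ}x$ as $t\to\pm\infty$.

\begin{lemma}\label{transverse}
Let $Z\in\fp_x$ and $W\in\fp_y$ be unit vectors and let $g\in\Iso(X)$. If
$gW^+\ne Z^-$, then $P_Z\,g\,P_W\ne0$.
\end{lemma}

\begin{proof}
The rays $e^{-tZ}x$ and $ge^{tW}y$ have distinct endpoints, so
\[
 d(x,e^{tZ}ge^{tW}x)\ge d(e^{-tZ}x,ge^{tW}y)-d(x,y)\ge 2t-\mathrm{const}.
\]
By \eqref{norm}, the norm of $e^{-2ct}e^{tZ}ge^{tW}$ stays away from zero. By
\eqref{projection}, this operator tends to $P_ZgP_W$.
\end{proof}

\section{Action of isometries on the product}

Let $G$ act by isometries on two hyperbolic spaces $X_1,X_2$ with models
$V_1,V_2$. It acts diagonally on $X_1\times X_2$ and on $V_1\oplus V_2$. For
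$x=(x_1,x_2)$ put $\fp_x=\fp_{x_1}\oplus\fp_{x_2}$, and give $V_1\oplus V_2$
the orthogonal sum of the inner products at $x_1$ and $x_2$. The geodesics
through $x$ are again the curves $e^{tZ}x$ with $Z\in\fp_x$, and \eqref{basic}
holds for $g\in\Iso(X_1)\times\Iso(X_2)$.

\begin{lemma}\label{convex}
Suppose that both actions are nonelementary and that some $a\in G$ is
hyperbolic in both. Let $E\ne0$ be a $G$-invariant subspace of $V_1\oplus V_2$.
Then there is a nonempty $G$-invariant set $Y\subset X_1\times X_2$ such that
\begin{enumerate}
\item[(i)] the projection $Y_i$ of $Y$ to $X_i$ is a totally geodesic subspace;
\item[(ii)] if $x\in Y$, $Z\in\fp_x$ and $e^Zx\in Y$, then $e^{tZ}E=E$ for all
$t\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be the exterior product of a basis of $E$, and put
\[
 f(x)=\langle w,w\rangle_x>0\qquad(x\in X_1\times X_2).
\]
Each $g\in G$ multiplies $w$ by a scalar, so $f(gx)=\chi(g)f(x)$ for a
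homomorphism $\chi:G\to\R_{>0}$. Given $Z\in\fp_x$, write $w=\sum w_\lambda$
with $Zw_\lambda=\lambda w_\lambda$. By \eqref{basic},
\[
 f(e^{tZ}x)=\sum_\lambda e^{-2\lambda t}\langle w_\lambda,w_\lambda\rangle_x .
\]
This function of $t$ is constant if $Zw=0$ and strictly convex otherwise.

We show that $f$ is $G$-invariant and attains its infimum. Replacing $a$ by
$a^{-1}$ if necessary, assume $\chi(a)\le1$. Let $\xi_i\in\partial X_i$ be the
attracting point of $a$. A group is not the union of two proper subgroups, so
some $b\in G$ moves both $\xi_1$ and $\xi_2$. Fix a point $p_i$ on the geodesic
joining $\xi_i$ to $b\xi_i$. Let $D_i$ be the closed ball of radius
$2+d(p_i,bp_i)$ about $p_i$, and let $D=D_1\times D_2$.

Take any $x\in X_1\times X_2$. Put $y=a^jx$, with $j\ge0$ so large that for
$i=1,2$ the segment $[y_i,by_i]$ contains a point $q_i$ with $d(p_i,q_i)\le1$.
The distance from $q_i$ to the midpoint of this segment is
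\[
 \tfrac12\,|d(q_i,y_i)-d(q_i,by_i)|
 =\tfrac12\,|d(bq_i,by_i)-d(q_i,by_i)|
 \le\tfrac12\,d(q_i,bq_i)\le1+\tfrac12\,d(p_i,bp_i).
\]
Hence the midpoint of $[y,by]$ lies in $D$, and convexity gives
\begin{equation}\label{minimum}
 \min_Df\le\max\{f(y),f(by)\}\le\max\{1,\chi(b)\}\,f(x).
\end{equation}
The compact set $D$ does not depend on $x$, so $\inf f>0$. Since
$\inf f=\chi(g)\inf f$ for every $g$, we get $\chi\equiv1$. Now \eqref{minimum}
says that $\min_Df=\inf f$.

Let $Y$ be the set where $f$ is minimal. It is nonempty and $G$-invariant. A
strictly convex function cannot be minimal at both $t=0$ and $t=1$, so for
every $x\in Y$ and $Z\in\fp_x$,
\[
 e^Zx\in Y\iff Zw=0 .
\]
This gives (ii), because $Zw=0$ implies $e^{tZ}w=w$. It also shows that, for
every $x\in Y$, the set $Y_i$ is the image of a linear subspace of
$T_{x_i}X_i$ under the exponential map, which is a diffeomorphism. So $Y_i$ is
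a closed connected submanifold containing every geodesic tangent to it. This
is (i).
\end{proof}

\section{Translation lengths determine the action}

The marked length spectrum enters through one matrix coefficient.

\begin{lemma}\label{coefficient}
Let $a\in\Iso(X)$ be hyperbolic, let $o$ be a point of its axis, and let
$A\in\fp_o$ be the unit vector in the direction of translation. In the model of
exponent $c$, for every $g\in\Iso(X)$,
\[
 \langle v_A,gv_A\rangle_o=\lim_{j\to\infty}e^{c\,(l(a^jg)-l(a^j))}.
\]
\end{lemma}

\begin{proof}
Put $s=l(a)$ and write $a=e^{sA}M$, where $M$ fixes the axis pointwise. Then
$M$ is orthogonal, commutes with $A$ and fixes $v_A$. So $P_AM=P_A$, and
\[
 e^{-cjs}a^j-P_A=(e^{-cjs}e^{jsA}-P_A)M^j\longrightarrow0 .
\]
By \eqref{norm} and the continuity of the spectral radius,
\[
 e^{c\,(l(a^jg)-l(a^j))}=r(e^{-cjs}a^jg)\longrightarrow r(P_Ag).
\]
The operator $P_Ag$ has rank one and trace $\langle v_A,gv_A\rangle_o\ge0$, so
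this trace is its spectral radius.
\end{proof}

We can now prove the theorem. Its last sentence is Theorem 1 of \cite{K1},
without the hypothesis that the two spaces have the same real dimension.

\begin{theorem}\label{main}
Let $G$ be any group, and let $\rho:G\to\Iso(H^n_K)$ and
$\phi:G\to\Iso(H^m_F)$ be nonelementary representations with the same marked
length spectrum. Then there is an equivariant isometry from a $\rho$-invariant
totally geodesic subspace of $H^n_K$ onto a $\phi$-invariant totally geodesic
subspace of $H^m_F$. If $\rho$ and $\phi$ are irreducible, then $K=F$, $n=m$,
and $\rho$ and $\phi$ are conjugate by an isometry.
\end{theorem}

\begin{proof}
Put $X_1=H^n_K$ and $X_2=H^m_F$, and take models $V_1,V_2$ of the same exponent
$c$. We omit $\rho$ and $\phi$ from the notation. Choose $a\in G$ hyperbolic on
$X_1$. Since the lengths agree, it is hyperbolic on $X_2$. Take $o_i$ and $A_i$
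for $a$ as in Lemma \ref{coefficient}, put $v_i=v_{A_i}$, and let
\[
 E=\operatorname{span}\{(gv_1,gv_2):g\in G\}\subset V_1\oplus V_2 .
\]
By Lemma \ref{coefficient},
$\langle v_1,gv_1\rangle_{o_1}=\langle v_2,gv_2\rangle_{o_2}$ for all $g\in G$.
Hence
\begin{equation}\label{relation}
 \langle v_1,u_1\rangle_{o_1}=\langle v_2,u_2\rangle_{o_2}
 \qquad\text{for all }(u_1,u_2)\in E.
\end{equation}
Let $Y$ be the set that Lemma \ref{convex} gives for $E$. We claim that
\begin{equation}\label{isometry}
 d(x_1,y_1)=d(x_2,y_2)\qquad\text{for all }x,y\in Y.
\end{equation}

Write $y=e^Zx$ with $Z=(Z_1,Z_2)\in\fp_x$, so that $d(x_i,y_i)=|Z_i|$. If
\eqref{isometry} fails, we may assume by symmetry that $s=|Z_1|>|Z_2|$. Put
$W=Z_1/s$. By \eqref{projection} and \eqref{norm}, the operators
$e^{-cst}e^{tZ}$ tend to $P_W\oplus0$ as $t\to+\infty$. They preserve $E$, so
the limit does too. Thus $(gP_Wg'v_1,0)\in E$ for all $g,g'\in G$, and
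\eqref{relation} gives $\langle v_1,gP_Wg'v_1\rangle_{o_1}=0$. In other words,
\[
 P_{A_1}\,g\,P_W\,g'\,P_{A_1}=0\qquad\text{for all }g,g'\in G.
\]
But $G$ fixes no point of $\partial X_1$, so we can choose $g$ with
$gW^+\ne A_1^-$ and $g'$ with $g'A_1^+\ne W^-$. By Lemma \ref{transverse}, both
$P_{A_1}gP_W$ and $P_Wg'P_{A_1}$ are nonzero. Since $P_W$ has rank one, the
displayed product is nonzero. This contradiction proves \eqref{isometry}.

By \eqref{isometry}, $Y$ is the graph of an isometry from $Y_1$ onto $Y_2$. The
isometry is equivariant because $Y$ is $G$-invariant. If the representations
are irreducible, then $Y_i=X_i$, so the isometry conjugates $\rho$ to $\phi$.
Finally, isometric spaces have the same real dimension and the same
multiplicity of the eigenvalue $2$ of $\ad Z$ for unit vectors $Z$. This gives
$K=F$ and $n=m$.
\end{proof}

The two applications made in \cite{K1} follow. For the first, apply the theorem
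to the holonomy representations and pass to the quotients.

\begin{corollary}
Let $M$ and $N$ be complete manifolds locally isometric to $H^n_K$ and $H^m_F$,
with nonelementary irreducible holonomy. Every isomorphism $\pi_1M\to\pi_1N$
preserving translation lengths is induced by an isometry.
\end{corollary}

In dimension three, orientability can replace irreducibility.

\begin{corollary}
Two complete, orientable, nonelementary hyperbolic $3$-manifolds with the same
marked length spectrum are isometric.
\end{corollary}

\begin{proof}
The subspaces in Theorem \ref{main} are neither points nor lines, since the
groups are nonelementary. Extend the isometry between them to an isometry
$\psi$ of $H^3_\R$. For each $g$, the isometries $\psi\rho(g)\psi^{-1}$ and
$\phi(g)$ preserve orientation and agree on a plane, so they are equal.
\end{proof}

\begin{example}
Irreducibility cannot be read in the linear sense. Let
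$G=SO(2,1)\times\mathbb Z/2$ act on $H^2_\C$ in two ways, with $\mathbb Z/2$
acting either trivially or by complex conjugation. Neither action preserves a
proper nonzero complex subspace of $\C^3$. Both preserve the convex set
$H^2_\R$ and they agree on it, so they have the same lengths. Their kernels
differ, so they are not conjugate.

A fixed point at infinity must also be excluded, even if the limit set is
infinite. For $0<\theta<\pi$, let the free group of rank two act on $H^3_\R$
through $z\mapsto z+1$ and $z\mapsto2e^{i\theta}z$. No proper totally geodesic
subspace is invariant, and the lengths do not depend on $\theta$. Different
values of $\theta$ give nonconjugate actions.
\end{example}

\begin{thebibliography}{BCLS}

\bibitem[Be]{Be} Y. Benoist, Propri\'et\'es asymptotiques des groupes
lin\'eaires, \emph{Geom. Funct. Anal.} 7 (1997), 1--47.

\bibitem[BCLS]{BCLS} M. Bridgeman, R. Canary, F. Labourie and A. Sambarino, The
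pressure metric for Anosov representations, \emph{Geom. Funct. Anal.} 25
(2015), 1089--1179.

\bibitem[BH]{BH} M. Bridson and A. Haefliger, \emph{Metric Spaces of
Non-Positive Curvature}, Springer, 1999.

\bibitem[CD]{CD} D. Cooper and K. Delp, The marked length spectrum of a
projective manifold or orbifold, \emph{Proc. Amer. Math. Soc.} 138 (2010),
3361--3376.

\bibitem[DK]{DK} F. Dal'Bo and I. Kim, Marked length rigidity for symmetric
spaces, \emph{Comment. Math. Helv.} 77 (2002), 399--407.

\bibitem[Do]{Do} S. K. Donaldson, Lie algebra theory without algebra,
arXiv:math/0702016.

\bibitem[DS]{DS} B. Duchesne and C.-L. Simon, The variety of group actions on
all algebraic real hyperbolic spaces, arXiv:2603.03863.

\bibitem[Gr]{Gr} M. Gromov, Hyperbolic groups, in \emph{Essays in Group
Theory}, Springer, 1987, 75--263.

\bibitem[He]{He} S. Helgason, \emph{Differential Geometry, Lie Groups, and
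Symmetric Spaces}, Academic Press, 1978.

\bibitem[KN]{KN} G. Kempf and L. Ness, The length of vectors in representation
spaces, in \emph{Algebraic Geometry}, Lecture Notes in Math. 732, Springer,
1979, 233--243.

\bibitem[K1]{K1} I. Kim, Rank one symmetric spaces and rigidity,
arXiv:dg-ga/9508007.

\bibitem[K2]{K2} I. Kim, Marked length rigidity of rank one symmetric spaces
and their product, \emph{Topology} 40 (2001), 1295--1323.

\bibitem[Mo]{Mo} G. D. Mostow, Some new decomposition theorems for semi-simple
groups, \emph{Mem. Amer. Math. Soc.} 14 (1955), 31--54.

\bibitem[Ot]{Ot} J.-P. Otal, Sur la g\'eom\'etrie symplectique de l'espace des
g\'eod\'esiques d'une vari\'et\'e \`a courbure n\'egative, \emph{Rev. Mat.
Iberoamericana} 8 (1992), 441--456.

\bibitem[RS]{RS} R. W. Richardson and P. J. Slodowy, Minimum vectors for real
reductive algebraic groups, \emph{J. London Math. Soc.} (2) 42 (1990),
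409--429.

\end{thebibliography}
\end{document}
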